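\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mK}{\mathcal K}
\newcommand{\mO}{\mathcal O}
\newcommand{\mP}{\mathcal P}
\newcommand{\mS}{\mathcal S}
\newcommand{\mU}{\mathcal U}
\newcommand{\mV}{\mathcal V}
\newcommand{\mX}{\mathcal X}
\newcommand{\hG}{\widehat{\mathcal G}}
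\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\preccurlyeq}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\rw}{\mathrm w}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Cloc}{\mathcal C_{\loc}}
\newcommand{\Wr}{W^{1,r}_\sigma}

\begin{document}

\title[Convergence of trajectory statistical solutions]{Necessary and sufficient conditions for the convergence of trajectory statistical solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bronzi, Mondaini and Rosa proved a convergence theorem for uniformly tight families of trajectory statistical solutions whose carriers satisfy a consistency condition on compact sets. In this work, these hypotheses are replaced by conditions on individual solutions which are necessary and sufficient. The first main result states that statistical solutions subconverge whenever their initial laws converge if and only if individual solutions subconverge whenever their initial data converge. It contains both abstract theorems of those authors. The second shows that, for sequences with a fixed initial law, it is enough to examine one datum at a time, provided the set of limit solutions has a countable network. Neither result assumes uniform tightness or continuous dependence on the data. For the weak topology of a separable Banach space, we determine exactly the sets of limit solutions for which the second criterion is valid. Examples show that the topological assumptions cannot be omitted. Applications are given to inviscid limits and to Monte Carlo--Galerkin approximations of the Navier--Stokes equations.
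\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Statistical solutions describe ensembles of solutions of evolution equations for which uniqueness is false or unknown. For the Navier--Stokes equations they go back to Foias and Prodi \cite{Foias,FP} and to Vishik and Fursikov \cite{VF}, whose two approaches were related in \cite{FRT}. Bronzi, Mondaini and Rosa \cite{BMR16} made the notion independent of any particular equation. They fix a Hausdorff space $X$, an interval $I$, and a subset $\mU$ of the path space $\mX=\Cloc(I,X)$, which stands for the set of solutions. A $\mU$-trajectory statistical solution is a tight Borel probability measure on $\mX$ giving full mass to some Borel subset of $\mU$.

The same authors studied limits of such measures in \cite{BMR24}. Their main result, \cite[Theorem 3.1]{BMR24}, concerns a net $\{\rho_\ve\}$ of $\mU_\ve$-trajectory statistical solutions with Borel carriers $\mV_\ve$. It yields a subnet converging to a $\mU$-trajectory statistical solution if there are compact sets $\mK_n\subset\mX$ and numbers $\delta_n\to0$ with
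\begin{enumerate}[label=(A\arabic*)]
\item $\rho_\ve(\mX\setminus\mK_n)<\delta_n$ for all $\ve$ and $n$;
\item $\limsup_\ve(\mV_\ve\cap\mK_n)\subset\mU$ for all $n$.
\end{enumerate}
A companion result, \cite[Theorem 3.2]{BMR24}, treats $\rho_\ve=S_\ve\mu_\ve$ for solution operators $S_\ve$. It requires compact sets of data $K_n$, uniformly exhausting the measures $\mu_\ve$, such that the $S_\ve$ are continuous on $K_n$, map it into a common compact set, and satisfy $\limsup_\ve S_\ve(K_n)\subset\mU$.

These conditions are only sufficient. They ask for compact sets which serve most of the data at once, whereas a deterministic convergence theorem usually concerns one datum, or one convergent family of data. Moreover, in weak topologies (A1) can fail even for a convergent sequence of measures \cite{Fernique}; see \cite{Jakubowski} for a recent discussion. We ask whether the deterministic theorem is enough by itself.

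Our first result, Theorem \ref{thm:nets}, says that it is. The following properties of an approximation are equivalent:
\begin{itemize}
\item approximate solutions with convergent data always have a subnet converging to an element of $\mU$;
\item approximate statistical solutions with convergent laws of the data always have a subnet converging to a $\mU$-trajectory statistical solution.
\end{itemize}
This holds for arbitrary nets and arbitrary sets $\mU_\ve$ and $\mU$ whenever $X$ is regular, hence in every Hausdorff topological vector space. It also holds for every Hausdorff $X$ if $\mU$ lies in a $\sigma$-compact, or just $K$-analytic, subset of $\mX$. Both theorems of \cite{BMR24} follow in their full generality (Remark \ref{rem:BMR}). If neither topological assumption is made, the equivalence is false (Example \ref{ex:regular}).

Our second result, Theorem \ref{thm:point}, removes all uniformity with respect to the data. It concerns sequences of approximations with a fixed initial law $\mu_0$, or with initial laws converging setwise. The statistical solutions then have a subsequence converging to a $\mU$-trajectory statistical solution as soon as the deterministic compactness theorem holds for $\mu_0$-almost every datum separately. The convergent subsequences of individual solutions may depend on the datum. The theorem applies to sequences for which $\rho_n(\mK)\to0$ for every compact set $\mK$ (Example \ref{ex:nottight}), so it does not follow from a better choice of the sets in (A1).

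Besides regularity, Theorem \ref{thm:point} assumes that $\mU$ has a countable network. This is automatic in all the applications of \cite{BMR24}, but it cannot be omitted. When $X$ is a separable Banach space with its weak topology, Theorem \ref{thm:sharp} shows that the criterion is valid for $\mU$ if and only if every analytic subset of $\mU$, in a sense defined below, has a countable network. The criterion can fail for $X=C([0,2])_\rw$ (Example \ref{ex:network}).

With these results, known deterministic theorems pass directly to statistical solutions. We illustrate this with the three problems considered in \cite{BMR24}. The forced two-dimensional inviscid limit, obtained there in the weak topology of $\Wr$ for $2\le r<\infty$, holds in the norm topology for $1<r<\infty$. In three dimensions, the inviscid limit is carried by weak Euler solutions if $L^2$ compactness holds for almost every datum. Finally, Monte Carlo--Galerkin ensembles subconverge for every initial law, with no relation between the numbers of modes and samples. This question was left for later work in \cite[Remark 4.3]{BMR24}.

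Several earlier results are close to ours. Compactness criteria beyond uniform tightness are due to Tops\o e \cite{Topsoe2}. For completely regular spaces, Theorem \ref{thm:nets} is a version for varying problems of the fact that perfect maps induce perfect maps of Radon measures; see Banakh \cite{Banakh} and also \cite{HK}. The closest relative of Theorem \ref{thm:point} is the Prokhorov and support theorem for Young measures \cite{Balder00,Balder01,CRV}. That theory gives the convergence when $\mX$ is a completely regular Souslin space and the approximate solutions lie in a compact set depending measurably on the datum. Here $\mX$ need only be regular, and no measurability is imposed on the sets of solutions. The distinction matters, since $\mX$ need not be Souslin when $X$ is (Example \ref{ex:network}). The use of open graphs to produce countable networks in Theorem \ref{thm:sharp} follows ideas of Gruenhage \cite{Gruenhage} and Todor\v cevi\'c \cite{Todorcevic}. Statistical inviscid limits for unforced flows in the plane were obtained by Wagner and Wiedemann \cite{WW}, who already used strong compactness of the vorticity.

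Section \ref{sec:prelim} collects the tools. The abstract results and the examples are in Section \ref{sec:main}, and the applications are in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

All topological spaces are Hausdorff. We refer to \cite{Bogachev,Engelking,Fremlin} for standard facts.

\subsection{Functional setting}

The space $\Cloc(I,X)$ of continuous paths carries the compact-open topology. It is regular when $X$ is regular, and the evaluations $\Pi_tu=u(t)$ are continuous. For a Banach space $E$, we write $E_\rw$ for $E$ with its weak topology and $E'_{\rw^*}$ for its dual with the weak-star topology. A subnet of a directed set $(\mE,\re)$ is a net $\{\ve_\alpha\}$ in $\mE$ which eventually exceeds each element of $\mE$. For a net of sets, $\limsup_\ve A_\ve=\bigcap_\gamma\overline{\bigcup_{\gamma\re\ve}A_\ve}$.

A \textbf{network} of a space is a family of subsets, not necessarily open, such that every open set is a union of members of the family. Having a countable network is preserved by subspaces, countable unions and countable products, and it implies the Lindel\"of property.

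\begin{lemma}\label{lem:network}
The space $\Cloc(I,X)$ has a countable network if $X$ is separable and metrizable, if $X=E_\rw$ with $E'$ separable, or if $X=E'_{\rw^*}$ with $E$ separable.
\end{lemma}

\begin{proof}
In each case there are separable metrizable subspaces $B_k\subset X$, $k\in\NN$, such that every compact subset of $X$ lies in one of them: take $X$ itself, or the balls of radius $k$. For a compact interval $J$, the space $\mC(J,X)$ is therefore the union of the separable metrizable spaces $\mC(J,B_k)$. Finally, $\Cloc(I,X)$ embeds in a countable product of spaces $\mC(J,X)$.
\end{proof}

A space is \textbf{$K$-analytic} if it is the image of $\NN^\NN$ under an upper semicontinuous compact-valued map. This class contains the $\sigma$-compact spaces and the Souslin spaces, and it is stable under finite products and closed subspaces.

We shall also use the open graph dichotomy for analytic sets.

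\begin{theorem}[Feng \cite{Feng}]\label{thm:Feng}
Let $P$ be an analytic subset of a Polish space, and let $\sim$ be a symmetric irreflexive relation which is open in $P\times P$. Then either $P$ is a countable union of sets containing no related pair, or there is a continuous map $\{0,1\}^\NN\to P$ sending distinct points to related points.
\end{theorem}

\subsection{Tight measures}

A finite Borel measure is \textbf{tight} if it is inner regular with respect to compact sets. We write $\mP(Z)$ for the tight probability measures on $Z$. For an arbitrary set $A\subset Z$, let
\[
\mS(A)=\{\mu\in\mP(Z):\ \mu(B)=1\text{ for some Borel set $B$ of $Z$ with }B\subset A\}.
\]
The set $B$ can always be taken $\sigma$-compact. Thus $\mS(\mU)$ is the set of $\mU$-trajectory statistical solutions. The image of a measure $\mu$ under a map $F$ is denoted by $F\mu$. We need four standard facts.

\begin{enumerate}[label=(F\arabic*)]
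\item\label{F1} (Lusin) Let $\mu\in\mS(A)$, and let $F$ be a Borel map from $Z$ to a separable metrizable space. Then $F$ has continuous restrictions to compact subsets of $A$ of measure arbitrarily close to $1$.
\item\label{F2} Let $\mu\in\mP(Z)$ be carried by the union of compact sets $C_l$, $l\in\NN$, and let $F$ be a map on this union with each $F|_{C_l}$ continuous. Then $F\mu$ is a tight Borel probability measure carried by $\bigcup_lF(C_l)$.
\item\label{F3} If $\mu$ is tight and $\{C_i\}$ is a downward directed family of compact sets, then $\mu(\bigcap_iC_i)=\inf_i\mu(C_i)$.
\item\label{F4} If $F$ is a continuous map of a $K$-analytic space $\Gamma$ onto $Z$, then every finite tight measure on $Z$ is the image of a tight measure on $\Gamma$ \cite[432G]{Fremlin}.
\end{enumerate}

\subsection{Convergence of measures}

As in \cite{BMR24}, the set $\mP(Z)$ carries Tops\o e's \textbf{weak-star semicontinuity topology} \cite{Topsoe1}. It is generated by the sets $\{\mu:\mu(O)>a\}$ with $O$ open. Thus $\mu_\alpha\wto\mu$ means that $\liminf_\alpha\mu_\alpha(O)\ge\mu(O)$ for all open $O$, or equivalently that $\limsup_\alpha\mu_\alpha(F)\le\mu(F)$ for all closed $F$. This topology is Hausdorff, and it is the usual topology of weak convergence when $Z$ is completely regular. Taking images under a continuous map is a continuous operation. In particular, for tight probability measures,
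\begin{equation}\label{eq:initial}
\rho_\alpha\wto\rho\quad\text{and}\quad\Pi_{t_0}\rho_\alpha\wto\mu_0\qquad\Longrightarrow\qquad\Pi_{t_0}\rho=\mu_0 .
\end{equation}
We say that $\mu_n\to\mu$ \textbf{setwise} if $\mu_n(B)\to\mu(B)$ for every Borel set $B$.

\begin{lemma}\label{lem:dirac}
If $\delta_{z_\alpha}\wto\mu\in\mS(A)$, then $\{z_\alpha\}$ has a cluster point in $A$.
\end{lemma}

\begin{proof}
Take a compact set $K\subset A$ with $\mu(K)>0$. If $K$ contains no cluster point, it is covered by finitely many open sets which the net eventually avoids. Their union $O$ satisfies $0=\liminf_\alpha\delta_{z_\alpha}(O)\ge\mu(K)$, a contradiction.
\end{proof}

\section{Convergence of trajectory statistical solutions}\label{sec:main}

The reader may think of $\mX$ as $\Cloc(I,X)$. The first two theorems make no use of the path structure, and in them $\mX$ can be any Hausdorff space. This allows finer topologies on the trajectories. We also give the data their own topology.

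\begin{definition}
Let $Y$ be a Hausdorff space. An \textbf{approximation scheme} with data in $Y$ is a net $\{\mG_\ve\}_{\ve\in\mE}$ of arbitrary subsets of $Y\times\mX$. We denote by $\hG_\ve$ the set of pairs $(\mu,\rho)\in\mP(Y)\times\mP(\mX)$ which are the two marginals of some $\pi\in\mS(\mG_\ve)$.
\end{definition}

The relation $(y,u)\in\mG_\ve$ says that $u$ solves the approximate problem with datum $y$. The relation $(\mu,\rho)\in\hG_\ve$ says that $\rho$ is a statistical solution of that problem whose data have law $\mu$. There are two basic cases.
\begin{itemize}
\item If $Y=X$ and $\mG_\ve=\{(u(t_0),u):u\in\mU_\ve\}$, then $\hG_\ve=\{(\Pi_{t_0}\rho,\rho):\rho\in\mS(\mU_\ve)\}$.
\item If $\mG_\ve$ is the graph of an operator $S_\ve$, then $(\mu,S_\ve\mu)\in\hG_\ve$ whenever $S_\ve$ is continuous on compact sets of $\mu$-measure arbitrarily close to $1$, by \ref{F2}.
\end{itemize}
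Throughout the section, $Y_0\subset Y$ is an arbitrary set of admissible limit data, and $\mU\subset\mX$ is the set of solutions of the limit problem. The initial law of a limit is identified by \eqref{eq:initial}, so we leave it out of the statements.

\subsection{Convergent data}

\begin{theorem}\label{thm:nets}
Suppose that $\mX$ is regular, or that $\mU$ is contained in a $K$-analytic subset of $\mX$. For any approximation scheme, the following are equivalent.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} For every subnet $\{\ve_\alpha\}$ and all $(y_\alpha,u_\alpha)\in\mG_{\ve_\alpha}$ with $y_\alpha\to y\in Y_0$, a subnet of $\{u_\alpha\}$ converges to an element of $\mU$.
\item\label{C2} For every subnet $\{\ve_\alpha\}$ and all $(\mu_\alpha,\rho_\alpha)\in\hG_{\ve_\alpha}$ with $\mu_\alpha\wto\mu_0\in\mS(Y_0)$, a subnet of $\{\rho_\alpha\}$ converges to a $\mU$-trajectory statistical solution.
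\end{enumerate}
\end{theorem}

\begin{proof}
Applying \ref{C2} to the pairs $(\delta_{y_\alpha},\delta_{u_\alpha})$ and using Lemma \ref{lem:dirac}, we obtain \ref{C1}.

Assume \ref{C1}. This condition passes to subnets, so we may suppose that $(\mu_\ve,\rho_\ve)\in\hG_\ve$ is given for every $\ve\in\mE$ and that $\mu_\ve\wto\mu_0\in\mS(Y_0)$. Choose $\pi_\ve$ with these marginals, carried by a Borel set $W_\ve\subset\mG_\ve$. We first construct a limit measure on a space of ultrafilters, and then transport it to $\mU$.

\emph{Step 1: a limit measure on a compact space.} Let
\[
\Omega=\{(\ve,y,u):\ve\in\mE,\ (y,u)\in W_\ve\},
\]
and let $\mathfrak A$ be the algebra of subsets $A\subset\Omega$ all of whose sections $A_\ve\subset Y\times\mX$ are Borel. Subsets of $\Omega$ will be written as conditions on $(\ve,y,u)$, such as $\{u\in\mO\}$. Let $Z$ be the Stone space of $\mathfrak A$. Its points are the ultrafilters of $\mathfrak A$, it is compact, and the clopen sets $[A]=\{z:A\in z\}$ form a base.

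Fix an ultrafilter $\mathfrak u$ on $\mE$ containing all the tails $\{\ve:\gamma\re\ve\}$. The function $A\mapsto\lim_{\mathfrak u}\pi_\ve(A_\ve)$ is a finitely additive probability on $\mathfrak A$. It defines a positive functional on the locally constant functions on $Z$, which are dense in $C(Z)$. By the Riesz theorem, there is $m\in\mP(Z)$ with
\begin{equation}\label{eq:m}
m([A])=\lim_{\mathfrak u}\pi_\ve(A_\ve),\qquad A\in\mathfrak A .
\end{equation}
For a compact set $K\subset Y_0$, put
\[
Z_K=\bigcap\big\{[\{\gamma\re\ve,\ y\in O\}]\ :\ \gamma\in\mE,\ O\supset K\text{ open}\big\}.
\]
The sets in this intersection form a downward directed family. Each has measure $\lim_{\mathfrak u}\mu_\ve(O)\ge\mu_0(O)\ge\mu_0(K)$. By \ref{F3},
\begin{equation}\label{eq:ZK}
m(Z_K)\ge\mu_0(K).
\end{equation}

\emph{Step 2: each $z\in Z_K$ determines a solution.} There is $y_*\in K$ such that $\{y\in O\}\in z$ for every open $O\ni y_*$. Otherwise $K$ is covered by finitely many open sets $O_i$ with $\{y\in O_i\}\notin z$. Then $\{y\in\bigcup_iO_i\}\notin z$, which contradicts $z\in Z_K$.

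Direct $z$ by reverse inclusion, and choose a point $(\ve_A,y_A,u_A)$ in each $A\in z$. Then $\{\ve_A\}$ is a subnet of $\mE$ and $y_A\to y_*$. By \ref{C1}, the net $\{u_A\}$ has a cluster point $r(z)\in\mU$. We have
\begin{equation}\label{eq:r}
\{u\in\mO\}\in z\qquad\text{for every open }\mO\ni r(z),
\end{equation}
since otherwise $\{u\notin\mO\}\in z$ and the net eventually avoids $\mO$. As $\mX$ is Hausdorff, \eqref{eq:r} determines $r(z)$. Hence $r$ is a well-defined map from $\bigcup_KZ_K$ to $\mU$. Any two members of $z$ intersect, so \eqref{eq:r} also gives, for Borel sets $\mB\subset\mX$,
\begin{equation}\label{eq:closure}
\{u\in\mB\}\in z\quad\Longrightarrow\quad r(z)\in\overline{\mB}.
\end{equation}

\emph{Step 3: continuity of $r$ on large compact sets.} Suppose first that $\mX$ is regular. Given $z\in Z_K$ and an open $\mO\ni r(z)$, choose an open $\mO'\ni r(z)$ with $\overline{\mO'}\subset\mO$. By \eqref{eq:r}, the set $Z_K\cap[\{u\in\mO'\}]$ is a neighborhood of $z$ in $Z_K$. By \eqref{eq:closure}, it is mapped into $\mO$. So $r|_{Z_K}$ is continuous.

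Suppose instead that $\mU\subset\mA$ with $\mA$ $K$-analytic. The graph $\Gamma$ of $r|_{Z_K}$ is closed in $Z_K\times\mX$. Indeed, if $v\ne r(z)$, take disjoint open sets $\mO\ni r(z)$ and $\mO'\ni v$. Then $[\{u\in\mO\}]\times\mO'$ is a neighborhood of $(z,v)$, and it misses $\Gamma$ by \eqref{eq:closure}. Being closed in $Z_K\times\mA$, the graph is $K$-analytic. By \ref{F4}, the restriction of $m$ to $Z_K$ is the projection of a tight measure on $\Gamma$. Thus there are compact sets $\Gamma'\subset\Gamma$ whose projections $C$ have measure arbitrarily close to $m(Z_K)$. The projection $\Gamma'\to C$ is a continuous bijection between compact spaces, so $r|_C$ is continuous.

In either case, \eqref{eq:ZK} and $\mu_0\in\mS(Y_0)$ provide compact sets $C_l$ in the domain of $r$ such that $m(C_l)\to1$ and each $r|_{C_l}$ is continuous. By \ref{F2}, the measure $\rho=rm$ belongs to $\mS(\mU)$.

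\emph{Step 4: convergence.} For an open set $\mO\subset\mX$, we have $r^{-1}(\mO)\subset[\{u\in\mO\}]$ by \eqref{eq:r}. Hence \eqref{eq:m} gives
\[
\rho(\mO)\le\lim_{\mathfrak u}\rho_\ve(\mO).
\]
Every neighborhood of $\rho$ therefore contains $\rho_\ve$ for a set of indices belonging to $\mathfrak u$. Such a set meets every tail, so $\rho$ is the limit of a subnet.
\end{proof}

\begin{remark}\label{rem:BMR}
Theorem \ref{thm:nets} contains \cite[Theorems 3.1 and 3.2]{BMR24} for every Hausdorff space $X$. In both results there are compact sets $\mK_n$ and Borel sets $\mA_{\ve,n}\subset\mK_n$ with
\[
\rho_\ve(\mA_{\ve,n})\ge1-\delta_n,\qquad\limsup_\ve\mA_{\ve,n}\subset\mU .
\]
In the first, $\mA_{\ve,n}=\mV_\ve\cap\mK_n$. In the second, $\mA_{\ve,n}=S_\ve(K_n)$, and $\rho_\ve$ is tight by \ref{F2}.

Take the discrete space $Y=Y_0=\NN$ and the scheme $\mG_\ve=\{(n,u):u\in\mA_{\ve,n}\}$. Replace $\mU$ by $\mU\cap\bigcup_n\mK_n$, which lies in a $\sigma$-compact set. Convergent nets in $\NN$ are eventually constant, so \ref{C1} holds. Let $\theta_\ve$ be the law of $u\mapsto\min\{n:u\in\mA_{\ve,n}\}$ under $\rho_\ve$. Then $(\theta_\ve,\rho_\ve)\in\hG_\ve$ and $\theta_\ve(\{1,\dots,n\})\ge1-\delta_n$. A subnet of $\{\theta_\ve\}$ thus converges in $\mP(\NN)$, and \ref{C2} applies.
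\end{remark}

In the usual function spaces, nets can be avoided in both the hypothesis and the conclusion.

\begin{cor}\label{cor:seq}
Let $\mX$ be regular with a countable network, let $Y$ be metrizable, and let $\mE=\NN$. Suppose that $\{u_k\}$ has a cluster point in $\mU$ whenever $n_1<n_2<\cdots$, $(y_k,u_k)\in\mG_{n_k}$ and $y_k\to y\in Y_0$. If $(\mu_n,\rho_n)\in\hG_n$ and $\mu_n\wto\mu_0\in\mS(Y_0)$, then a subsequence of $\{\rho_n\}$ converges to a $\mU$-trajectory statistical solution.
\end{cor}

\begin{proof}
Suppose that a net $(y_\alpha,u_\alpha)\in\mG_{n_\alpha}$ with $y_\alpha\to y$ violates \ref{C1}. The Lindel\"of space $\mU$ is covered by open sets $\mO_1,\mO_2,\dots$, each eventually avoided by $\{u_\alpha\}$. Choose $\alpha_k$ so that $n_{\alpha_k}$ is strictly increasing, $d(y_{\alpha_k},y)<1/k$, and $u_{\alpha_k}\notin\mO_1\cup\dots\cup\mO_k$. This sequence contradicts the hypothesis. Hence \ref{C1} and \ref{C2} hold.

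The space $\mX$ is regular and Lindel\"of, hence completely regular, and the complement of the diagonal in $\mX\times\mX$ is Lindel\"of. So there is a continuous injection $\iota:\mX\to[0,1]^\NN$. Pass to a subsequence along which $\iota\rho_n\wto\lambda$. By \ref{C2}, each of its subnets has a further subnet converging to some $\rho\in\mS(\mU)$. Necessarily $\iota\rho=\lambda$, so $\rho(\mK)=\lambda(\iota(\mK))$ for all compact $\mK$. This determines $\rho$, and the subsequence converges.
\end{proof}

\subsection{One datum at a time}

Condition \ref{C1} compares solutions with different data. The next criterion does not.

\begin{theorem}\label{thm:point}
Let $\mX$ be regular, and suppose that $\mU$ has a countable network. For any approximation scheme $\{\mG_n\}_{n\in\NN}$, the following are equivalent. In each condition, $n_1<n_2<\cdots$ is arbitrary.
\begin{enumerate}[label=\textup{(P\arabic*)}]
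\item\label{P1} If $y\in Y_0$ and $(y,u_k)\in\mG_{n_k}$, then $\{u_k\}$ has a cluster point in $\mU$.
\item\label{P2} If $\mu_0\in\mS(Y_0)$ and $(\mu_0,\rho_k)\in\hG_{n_k}$, then a subsequence of $\{\rho_k\}$ converges to a $\mU$-trajectory statistical solution.
\item\label{P3} The same conclusion holds whenever $(\mu_k,\rho_k)\in\hG_{n_k}$ and $\mu_k\to\mu_0\in\mS(Y_0)$ setwise.
\end{enumerate}
\end{theorem}

\begin{remark}
For a given $\mu_0$, it suffices to check \ref{P1} outside a $\mu_0$-null set, since $Y_0$ is arbitrary. Also, $\mU$ may be replaced by its subset consisting of the cluster points which actually occur in \ref{P1}. Any property shared by these individual limits, measurable or not, therefore holds almost surely for the statistical limit.
\end{remark}

The proof uses the following form of the support theorem for Young measures (compare \cite{Balder00,Balder01}). We prove it because we need the carrier to be $\sigma$-compact.

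\begin{lemma}\label{lem:support}
Let $Q$ be a compact metric space, let $\Sigma_n\subset Y\times Q$ be $\sigma$-compact sets, and let $\mu_n\in\mP(Y)$ converge setwise to $\mu_0\in\mS(Y_0)$. For $A\subset Y$, put
\[
L(A)=\bigcup_{y\in A}\ \limsup_n\,\{q:(y,q)\in\Sigma_n\}.
\]
There is a $\sigma$-compact set $Y_1\subset Y_0$ with $\mu_0(Y_1)=1$ such that $L(Y_1)$ is $\sigma$-compact and the following holds. If $\sigma_n$ are Borel measures carried by $\Sigma_n$, with first marginals at most $\mu_n$ and second marginals $\lambda_n$, then every subsequential weak limit $\lambda$ of $\{\lambda_n\}$ is carried by $L(Y_1)$.
\end{lemma}

\begin{proof}
Let $\{B_j\}$ be a countable base of $Q$, and define
\[
N_j(y)=\sup\{n:\ \Sigma_n\cap(\{y\}\times B_j)\ne\emptyset\}\in\{0,1,\dots,\infty\},
\]
with $\sup\emptyset=0$. The projection of $\Sigma_n\cap(Y\times B_j)$ to $Y$ is $\sigma$-compact, so $N_j$ is Borel. Give $\{0,1,\dots,\infty\}$ the discrete topology, and fix $\delta>0$. By \ref{F1}, applied to $(N_j)_j$, there is a compact set $K\subset Y_0$ with $\mu_0(Y\setminus K)<\delta$ on which all the $N_j$ are continuous. In particular, each $N_j$ takes finitely many values on $K$.

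The sets $R_j=\{y\in K:N_j(y)<\infty\}\times B_j$ are open in $K\times Q$, and each of them meets only finitely many $\Sigma_n$. The compact set $C=(K\times Q)\setminus\bigcup_jR_j$ consists of the pairs $(y,q)$ such that every neighborhood of $q$ meets infinitely many of the sections $\{q':(y,q')\in\Sigma_n\}$. Its projection to $Q$ is $L(K)$, which is therefore compact.

Let $\eta>0$, and set $d(q,\emptyset)=\infty$. The compact set $K\times\{q:d(q,L(K))\ge\eta\}$ misses $C$, so it is covered by finitely many $R_j$. It thus misses $\Sigma_n$ for large $n$. Consequently,
\[
\lambda(\{d(\cdot,L(K))>\eta\})\le\limsup_n\lambda_n(\{d(\cdot,L(K))>\eta\})\le\lim_n\mu_n(Y\setminus K)<\delta .
\]
Letting $\eta\to0$ gives $\lambda(Q\setminus L(K))\le\delta$. Take for $Y_1$ the union of the sets $K$ corresponding to $\delta=1/l$, $l\in\NN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
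Clearly \ref{P3} implies \ref{P2}, and \ref{P2} implies \ref{P1} by Lemma \ref{lem:dirac}. Assume \ref{P1}. After relabeling, we are given $\pi_n\in\mS(\mG_n)$ with marginals $\mu_n$ and $\rho_n$, where $\mu_n\to\mu_0\in\mS(Y_0)$ setwise.

\emph{Step 1: coding the limits.} Let $\mF_i$, $i\in\NN$, be the closures in $\mX$ of the members of a countable network of $\mU$. By regularity,
\begin{equation}\label{eq:network}
\text{if $u\in\mU$ and $\mO\ni u$ is open, then $u\in\mF_i\subset\mO$ for some $i$.}
\end{equation}
Each $\mU\setminus\mF_i$ is Lindel\"of. Using regularity again, we cover it by open sets $\mO_{ij}$, $j\in\NN$, with $\overline{\mO_{ij}}\cap\mF_i=\emptyset$. Define a Borel map $\iota$ and closed sets $Q_i$ by
\[
\iota=(\mathbf 1_{\mO_{ij}})_{i,j}:\mX\to Q=\{0,1\}^{\NN\times\NN},\qquad Q_i=\{q\in Q:q_{ij}=0\text{ for all }j\}.
\]
Suppose that $\iota(u_k)\to q$ and that $u\in\mU$ is a cluster point of $\{u_k\}$. We claim that
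\begin{equation}\label{eq:code}
u\in\mF_i\quad\Longleftrightarrow\quad q\in Q_i .
\end{equation}
If $u\notin\mF_i$, then $u$ lies in some $\mO_{ij}$. This set contains $u_k$ for infinitely many $k$, so $q_{ij}=1$. Conversely, if $q_{ij}=1$, then $u_k\in\mO_{ij}$ for large $k$. Hence $u\in\overline{\mO_{ij}}$ and $u\notin\mF_i$. This proves the claim. By \eqref{eq:network}, the sets $\mF_i$ separate the points of $\mU$, so $u$ is determined by $q$.

\emph{Step 2: decoding.} By \ref{F1}, the measure $\pi_n$ is carried by a set $W_n\subset\mG_n$ which is a countable union of compact sets, on each of which $(y,u)\mapsto\iota(u)$ is continuous. For a closed set $\mF\subset\mX$, the sets
\[
\Sigma_n^\mF=\{(y,\iota(u)):(y,u)\in W_n,\ u\in\mF\}
\]
are $\sigma$-compact. Let $L^\mF$ be the set $L(Y_0)$ associated with them in Lemma \ref{lem:support}. Note that $L^\mF\subset L^\mX$.

Each $q\in L^\mF$ is the limit of a sequence $\iota(u_k)$, where $u_k\in\mF$ and $(y,u_k)\in\mG_{n_k}$ for a single $y\in Y_0$ and some $n_1<n_2<\cdots$. By \ref{P1}, the sequence $\{u_k\}$ has a cluster point in $\mU$, and this point lies in $\mF$. By Step 1 it depends only on $q$, and we call it $r(q)$. We have obtained a map $r:L^\mX\to\mU$ with
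\begin{equation}\label{eq:decode}
r^{-1}(\mF_i)=L^\mX\cap Q_i,\qquad r(L^\mF)\subset\mF\quad\text{for every closed }\mF .
\end{equation}

\emph{Step 3: the limit measure.} Choose an infinite set $M\subset\NN$ along which $\iota\rho_n\wto\lambda$ in $\mP(Q)$. Lemma \ref{lem:support}, applied to the images of $\pi_n$ under $(y,u)\mapsto(y,\iota(u))$, gives $\lambda\in\mS(L^\mX)$. By \ref{F1}, applied to $(\mathbf 1_{Q_i})_i$, there are compact sets $C_l\subset L^\mX$ with $\lambda(C_l)\to1$ such that every $C_l\cap Q_i$ is open in $C_l$. By \eqref{eq:network} and \eqref{eq:decode}, each $r|_{C_l}$ is continuous. Thus $\rho=r\lambda$ belongs to $\mS(\mU)$, by \ref{F2}.

\emph{Step 4: convergence along $M$.} Let $\mF\subset\mX$ be closed, and let $\lambda_n^\mF$ be the image under $\iota$ of the restriction of $\rho_n$ to $\mF$. Take a subsequence of $M$ along which $\rho_n(\mF)$ tends to $\limsup_{n\in M}\rho_n(\mF)$ and $\lambda_n^\mF$ converges weakly to a measure $\lambda^\mF$. Since $\lambda_n^\mF\le\iota\rho_n$, we have $\lambda^\mF\le\lambda$.

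Apply Lemma \ref{lem:support} to the sets $\Sigma_n^\mF$ and the images of the restrictions of $\pi_n$ to $Y\times\mF$. It shows that $\lambda^\mF$ is carried by a $\sigma$-compact set $D\subset L^\mF$. By \eqref{eq:decode}, $r(D)\subset\mF$. Therefore
\[
\limsup_{n\in M}\rho_n(\mF)=\lambda^\mF(Q)=\lambda^\mF(D)\le\lambda(D)\le\rho(\mF).
\]
This holds for every closed $\mF$, so $\rho_n\wto\rho$ along $M$.
\end{proof}

\subsection{The exact range of the criterion for weak topologies}

Let $E$ be a separable Banach space, let $I$ be a nondegenerate interval, and let $\mX=\Cloc(I,E_\rw)$. If $E'$ is separable, then Theorem \ref{thm:point} applies to every $\mU$, by Lemma \ref{lem:network}. We now settle the general case.

Fix a countable dense set $T\subset I$ containing any endpoints that belong to $I$. Let $e:\mX\to E^T$ be the restriction map, where $E^T$ is the Polish space with the product of the norm topologies. We call $\mA\subset\mX$ \textbf{$T$-analytic} if $e(\mA)$ is analytic in $E^T$. Networks always refer to the topology of $\mX$.

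\begin{theorem}\label{thm:sharp}
For an arbitrary set $\mU\subset\Cloc(I,E_\rw)$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Condition \ref{P1} implies \ref{P3} for all $Y$, $Y_0$ and $\{\mG_n\}$.
\item Condition \ref{P1} implies \ref{P2} when $Y=Y_0=\{0,1\}^\NN$ and the $\mG_n$ are graphs of continuous maps.
\item Every $T$-analytic subset of $\mU$ has a countable network.
\end{enumerate}
In particular, for a $T$-analytic set $\mU$, the network hypothesis of Theorem \ref{thm:point} is necessary.
\end{theorem}

\begin{proof}
Choose functionals $\ell_j\in E'$, $j\in\NN$, separating the points of $E$. Let $Q=[-\infty,\infty]^{\NN\times T}$, and define $\kappa:E^T\to Q$ by $\kappa(\xi)=(\ell_j(\xi_t))_{j,t}$. Both $\kappa$ and $\iota=\kappa\circ e:\mX\to Q$ are continuous and injective. In particular, compact subsets of $\mX$ are metrizable. It is clear that (i) implies (ii).

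\emph{(iii) implies (i).} Assume \ref{P1}. Let $\pi_n\in\mS(\mG_n)$ have first marginals converging setwise to $\mu_0\in\mS(Y_0)$, and take $\sigma$-compact carriers $W_n\subset\mG_n$. Apply Lemma \ref{lem:support} to $\Sigma_n=\{(y,\iota(u)):(y,u)\in W_n\}$ to obtain $Y_1$. By \ref{P1} and the continuity of $\iota$, we have $L(Y_1)\subset\iota(\mU)$. Hence $\mU_1=\iota^{-1}(L(Y_1))$ is a subset of $\mU$, and $e(\mU_1)=\kappa^{-1}(L(Y_1))$ is an $F_\sigma$ set. By (iii), $\mU_1$ has a countable network.

If $y\in Y_1$ and $(y,u_k)\in W_{n_k}$, then every cluster point $u$ of $\{u_k\}$ satisfies $\iota(u)\in L(Y_1)$. So \ref{P1} holds with $W_n$, $Y_1$ and $\mU_1$ in place of $\mG_n$, $Y_0$ and $\mU$. Theorem \ref{thm:point} gives the required subsequence.

\emph{(ii) implies (iii).} Suppose that $\mA\subset\mU$ is $T$-analytic and has no countable network. The topology of $\mX$ is generated by the seminorms $\|f\circ u\|_J$. Here $f\in E'$, $J$ is a compact interval with endpoints in $T$, and $\|\cdot\|_J$ is the maximum norm on $J$.

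Consider the countably many triples $\tau=(J,g,R)$, where $g$ belongs to a fixed countable dense subset of $C(J)$ and $R\in\NN$. Let $B_R$ be the closed ball of radius $R$ in $E'$, with its compact metrizable weak-star topology. Put
\[
P_\tau=\{(u,f)\in\mA\times B_R:\ \|f\circ u-g\|_J\le1\},
\]
and regard $\mA\times B_R$ as a subspace of $E^T\times B_R$ by means of $e$. In this topology the function
\[
(u,f)\mapsto\|f\circ u-g\|_J=\sup_{t\in J\cap T}|f(u(t))-g(t)|
\]
is lower semicontinuous. Thus $P_\tau$ is analytic, and the symmetric irreflexive relation
\[
(u,f)\sim(v,h)\quad\Longleftrightarrow\quad\|f\circ v-g\|_J>2\ \text{ or }\ \|h\circ u-g\|_J>2
\]
is open in $P_\tau\times P_\tau$.

Suppose that every $P_\tau$ is a countable union of sets with no related pair. Given $u\in\mA$, $f\in E'$ and $J$, choose $g$ and $R$ with $(u,f)\in P_{(J,g,R)}$. Let $N$ be the projection to $\mA$ of a set in that union containing $(u,f)$. Then
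\[
u\in N\subset\{v:\|f\circ(v-u)\|_J\le3\}.
\]
Since $f$ can be rescaled, finite intersections of these projections form a countable network of $\mA$, contrary to assumption. By Theorem \ref{thm:Feng}, for some $\tau=(J,g,R)$ there is a continuous map $y\mapsto(u_y,f_y)$ from $Y=\{0,1\}^\NN$ to $P_\tau$ sending distinct points to related points.

A compact set $\mK\subset\mX$ contains $u_y$ for only countably many $y$. To see this, fix a countable base of $\mK$. To each such $y$ assign a member of the base which contains $u_y$ and lies in the open set $\{v:\|f_y\circ v-g\|_J<2\}$. By the definition of $\sim$, distinct points $y$ receive distinct members.

Finally, take finite sets $T_n$ increasing to $T$. Let $S_ny$ be the piecewise affine interpolant of $u_y$ with nodes $T_n$, extended as a constant beyond the extreme nodes. Each $S_n:Y\to\mX$ is continuous. For $f\in E'$, the function $f\circ S_ny$ interpolates the continuous function $f\circ u_y$, so it converges to it locally uniformly. Thus $S_ny\to u_y$ in $\mX$, and \ref{P1} holds.

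Let $\mu_0\in\mP(Y)$ be nonatomic, and suppose that a subsequence of $\{S_n\mu_0\}$ converges to some $\rho\in\mP(\mX)$. By dominated convergence, $\iota\rho$ is the image of $\mu_0$ under $y\mapsto\iota(u_y)$. For every compact $\mK$ we get
\[
\rho(\mK)=(\iota\rho)(\iota(\mK))=\mu_0(\{y:u_y\in\mK\})=0 .
\]
This contradicts the tightness of $\rho$, so (ii) fails.
\end{proof}

\subsection{Examples}

In the first two examples, $I=Y=Y_0=[0,1]$, the measure $\mu_0$ is Lebesgue measure, and $X=C([0,2])_\rw$. Real numbers are identified with constant functions, and $\phi(a)=\max\{0,1-|a-1|\}$. Recall that a bounded sequence in $C([0,2])$ which tends to zero pointwise tends to zero weakly.

\begin{example}[Convergence without uniform tightness]\label{ex:nottight}
Put $b_{n,y}(s)=\phi(n(s-y))$ and
\[
(S_ny)(t)=y+t\sin(2\pi ny)+t\,b_{n,y},\qquad\mU=\{t\mapsto y+ta:\ y\in[0,1],\ |a|\le1\}.
\]
The set $\mU$ is compact and metrizable, each $S_n$ is continuous, and $b_{n,y}\to0$ weakly for every $y$. So \ref{P1} holds, and Theorem \ref{thm:point} applies to $\rho_n=S_n\mu_0$.

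Nevertheless, $\rho_n(\mK)\to0$ for every compact set $\mK\subset\mX$. Otherwise infinitely many of the sets $\{y+1/n:S_ny\in\mK\}\subset[0,2]$ have measure at least some $c>0$, and some point $s_*$ lies in infinitely many of them. For these $n$, the functions $(S_n(s_*-1/n))(1)$ belong to the weakly compact set $\Pi_1\mK$. A subsequence of them converges pointwise to a constant plus $\mathbf 1_{\{s_*\}}$. Any weak cluster point of this subsequence would equal that discontinuous function, which is impossible. Thus no subnet of $\{\rho_n\}$ satisfies (A1).
\end{example}

\begin{example}[Failure without a countable network]\label{ex:network}
Put $u_y(0)=y$ and $u_y(t)(s)=y+\phi(|s-y|/t)$ for $t>0$. For fixed $s$, the last term vanishes when $t$ is small, so $u_y\in\mX$. Let $\mU=\{u_y:y\in[0,1]\}$. The map $y\mapsto e(u_y)$ is continuous, so $\mU$ is $T$-analytic. The open set
\[
\Big\{v\in\mX:\ \max_{t\in I}|v(t)(y)-v(0)(y)|<1\Big\}
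\]
contains $u_y$. It contains no $u_{y'}$ with $y'\ne y$, as one sees by taking $t=|y-y'|$. Hence $\mU$ is uncountable and discrete, and it has no countable network. In particular, $\mX$ is not a Souslin space. By Theorem \ref{thm:sharp}, condition \ref{P1} does not imply \ref{P2} for this $\mU$.
\end{example}

\begin{example}[Failure in general Hausdorff spaces]\label{ex:regular}
In the plane, let $M_0=[0,1]\times\{0\}$, let $M_n=\{(k/n,1/n):1\le k\le n\}$ for $n\geq1$, and let $M=\bigcup_{n\ge0}M_n$. Declare the points outside $M_0$ isolated. Give $p\in M_0$ the basic neighborhoods
\[
V_\eta(p)=\{p\}\cup\{z\in M\setminus M_0:|z-p|<\eta\}.
\]
Let $X$ consist of the open subspace $M\times(0,1]$ and a point $o$ with basic neighborhoods $\{o\}\cup(M\times(0,\eta))$. This space is Hausdorff. Take $I=[0,1]$, and define a continuous map $j:M\to\mX$ by $j(z)(0)=o$ and $j(z)(t)=(z,t)$ for $t>0$.

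Let $Y=Y_0=X$, $\mG_n=\{o\}\times j(M_n)$ and $\mU=j(M_0)$. A net $z_\alpha\in M_{n_\alpha}$ with $n_\alpha\to\infty$ has a Euclidean cluster point in $M_0$, and this is also a cluster point in $M$. So \ref{C1} holds.

Let $\rho_n$ be the uniform measure on $j(M_n)$. The open set $\Pi_1^{-1}(V_\eta(p)\times(0,1])$ meets $\mU$ only at $j(p)$, and its $\rho_n$-measure is at most $2\eta+1/n$. Thus $\mU$ is discrete, and a cluster point of $\{\rho_n\}$ has no atom in $\mU$. Compact subsets of $\mU$ are finite, so no cluster point belongs to $\mS(\mU)$, and \ref{C2} fails.
\end{example}

\begin{remark}
The remaining restrictions are also needed. Fix distinct $a,b\in\mX$, and let $\mU=\{a\}$ and $Y_0=Y$. For a Borel set $A\subset Y$, let $S^A$ be the operator equal to $b$ on $A$ and to $a$ elsewhere.
\begin{enumerate}[label=(\roman*)]
\item \emph{Setwise convergence is the exact condition in \ref{P3}.} Let $Y$ be metric, and let $\mu_n\wto\mu_0$ be any sequence which does not converge setwise. Then $\liminf_n\mu_n(K)<\mu_0(K)$ for some compact $K$. Put $A_k=\{0<d(\cdot,K)<1/k\}$. Since $K\cup A_k$ is open, there are $c>0$ and $n_1<n_2<\cdots$ with $\mu_{n_k}(A_k)\ge c$. The operators $S^{A_k}$ satisfy \ref{P1}, but $S^{A_k}\mu_{n_k}(\{b\})\ge c$.
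\item \emph{Theorem \ref{thm:point} fails for nets.} Let $F$ run through the finite subsets of $Y=[0,1]$. Then $S^{Y\setminus F}\to a$ pointwise, while the image of Lebesgue measure is always $\delta_b$.
\item \emph{Corollary \ref{cor:seq} fails for nonmetrizable $Y$.} On $Y=\ell^2_\rw$, take the measures $\mu_n=n^{-3}\sum_{i\le n^3}\delta_{ne_i}$, of the type introduced by Fernique \cite{Fernique}. They converge to $\delta_0$, because $\int(y,h)^2\,d\mu_n(y)\le|h|^2/n$. Let $A_n=\{|y|\ge n\}$. Weakly convergent sequences are bounded, so the operators $S^{A_n}$ satisfy the sequential hypothesis. However, $S^{A_n}\mu_n=\delta_b$.
\end{enumerate}
\end{remark}

\section{Applications}\label{sec:appl}

The deterministic results used in this section are all known. What remains to be checked in each case is the tightness of the individual approximating measures.

\subsection{Setting for incompressible flows}

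We consider
\[
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad\nabla\cdot u=0,
\]
on a torus of dimension two or three, and on an interval $I$ containing its left endpoint $t_0$. The case $\nu=0$ is the Euler system. Let $H$ and $\Wr$ be the spaces of divergence-free, mean-zero fields in $L^2$ and $W^{1,r}$, with their norm topologies. In three dimensions, $\mU^\nu$ is the set of Leray--Hopf solutions and $\mU^{\rm diss}$ is the set of dissipative Euler solutions, as in \cite[Definitions 4.3 and 4.4]{BMR24}.

Write $\mX_\rw=\Cloc(I,H_\rw)$. Let $\mX_{\rm s}$ be the same set with the topology generated by those of $\mX_\rw$ and $L^2_\loc(I,H)$. Both spaces are regular and have countable networks, by Lemma \ref{lem:network}.

The maps $u\mapsto u(t_0)\in H$ and $u\mapsto u\in L^2_\loc(I,H)$ are Borel on $\mX_\rw$, because closed balls of $H$ and of $L^2(J,H)$, for compact $J$, have closed preimages. By \ref{F1} and \ref{F2},
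\begin{equation}\label{eq:lift}
\text{the image of any $\rho\in\mP(\mX_\rw)$ under $u\mapsto(u(t_0),u)$ is tight on $H\times\mX_{\rm s}$.}
\end{equation}

\subsection{From 2D Navier--Stokes to 2D Euler}

Let $1<r<\infty$, $f\in L^1_\loc(I,\Wr)$ and $\mX=\Cloc(I,\Wr)$. Let $S_\nu:\Wr\to\mX$ be the Navier--Stokes solution operator. Let $\mU\subset\mX$ consist of the weak Euler solutions whose vorticity is a renormalized solution of the vorticity equation.

We use the theorem of Nussenzveig Lopes, Seis and Wiedemann \cite[Theorem 1]{NLSW}; see also \cite{CCS}. If $\nu_k\to0$ and $v_k\to v$ in $\Wr$, then a subsequence of the vorticities of $S_{\nu_k}v_k$ converges in $L^r$, uniformly on compact time intervals, to a renormalized solution.

\begin{theorem}
If $\nu_n\to0$ and $\mu_n\wto\mu_0$ in $\mP(\Wr)$, then a subsequence of $\{S_{\nu_n}\mu_n\}$ converges in $\mP(\Cloc(I,\Wr))$ to a $\mU$-trajectory statistical solution $\rho$ with $\Pi_{t_0}\rho=\mu_0$.
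\end{theorem}

\begin{proof}
The operator $S_\nu$ is continuous into $\Cloc(I,H)$, and $\mX\to\Cloc(I,H)$ is a continuous injection of Polish spaces. By the Lusin--Souslin theorem, $S_\nu$ is Borel into $\mX$. If $\mG_n$ is the graph of $S_{\nu_n}$, then $(\mu_n,S_{\nu_n}\mu_n)\in\hG_n$ by \ref{F1} and \ref{F2}.

By the Calder\'on--Zygmund inequality, the convergence of vorticities quoted above is convergence of velocities in $\mX$. Since $\Wr$ embeds in $H$, the limit is a weak solution, and so it belongs to $\mU$. Apply Corollary \ref{cor:seq} with $Y=Y_0=\Wr$, and then \eqref{eq:initial}.
\end{proof}

\subsection{From 3D Navier--Stokes to 3D Euler}

Let $f\in L^2_\loc(I,H)$ and $\nu_n\to0$. Denote by $H_{\rm c}$ the set of data $v\in H$ for which
\[
\Big\{u\in\bigcup_n\mU^{\nu_n}:\ u(t_0)=v\Big\}
\]
is relatively compact in $L^2_\loc(I,H)$. No uniformity in $v$ is required, and we make no claim about the size of $H_{\rm c}$.

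\begin{theorem}
Let $\rho_n\in\mP(\mX_\rw)$ be $\mU^{\nu_n}$-trajectory statistical solutions, and let $\mu_n=\Pi_{t_0}\rho_n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\mu_n\wto\mu_0$ in $\mP(H)$, then a subsequence of $\{\rho_n\}$ converges in $\mP(\mX_\rw)$ to a $\mU^{\rm diss}$-trajectory statistical solution.
\item If $\mu_n\to\mu_0\in\mS(H_{\rm c})$ setwise, then a subsequence converges in $\mP(\mX_{\rm s})$ to a trajectory statistical solution carried by weak solutions of the Euler equations.
\end{enumerate}
In both cases the limit has initial law $\mu_0$.
\end{theorem}

\begin{proof}
Take $Y=H$ and $\mG_n=\{(u(t_0),u):u\in\mU^{\nu_n}\}$. By \eqref{eq:lift}, we have $(\mu_n,\rho_n)\in\hG_n$ for either topology on the paths.

A sequence of Leray--Hopf solutions with vanishing viscosities and norm-convergent data has a subsequence converging in $\mX_\rw$ to a dissipative solution. This result of Lions is proved with forcing in \cite[Propositions 4.3 and 4.4, Lemma 4.2]{BMR24}. Corollary \ref{cor:seq} gives (i).

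If all the data equal one $v\in H_{\rm c}$, then a further subsequence converges in $\mX_{\rm s}$. The nonlinear term passes to the limit, so the limit is a weak solution. This is \ref{P1} with $Y_0=H_{\rm c}$, and Theorem \ref{thm:point} gives (ii). The initial law follows from \eqref{eq:initial}.
\end{proof}

\subsection{Monte Carlo--Galerkin approximations of the 3D Navier--Stokes equations}

Fix $\nu>0$ and $f\in L^2_\loc(I,H)$. Let $P_m$ be the projection onto the first $m$ Stokes eigenfunctions, and let $S_mv$ be the Galerkin solution with datum $P_mv$. Suppose that $m_k\to\infty$ and $v_k\to v$ in $H$. The classical existence proof \cite[Chapter III]{Temam} shows that a subsequence of $\{S_{m_k}v_k\}$ converges in $\mX_{\rm s}$ to an element of $\mU^\nu$. We use the norm topology on the data, unlike \cite[Theorem 4.3]{BMR24}, because norm convergence gives the energy inequality starting from $t_0$.

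\begin{theorem}
Let $\mu_0$ be any Borel probability measure on $H$, let $v_1,v_2,\dots$ be independent samples with law $\mu_0$, and put
\[
\rho_{m,N}=\frac1N\sum_{i=1}^N\delta_{S_mv_i}.
\]
With probability one, the following holds for all sequences $m_n\to\infty$ and $N_n\to\infty$. A subsequence of $\{\rho_{m_n,N_n}\}$ converges in $\mP(\mX_{\rm s})$ to a $\mU^\nu$-trajectory statistical solution with initial law $\mu_0$.
\end{theorem}

\begin{proof}
By Varadarajan's theorem \cite{Varadarajan}, the empirical measures $\mu^N=N^{-1}\sum_{i\le N}\delta_{v_i}$ converge almost surely to $\mu_0$ in $\mP(H)$. Fix a sample for which they do. Corollary \ref{cor:seq}, applied to the graphs of $S_{m_n}$ and the measures $\mu^{N_n}$, gives the convergent subsequence.

It remains to identify the initial law. If $\varphi$ is bounded and Lipschitz on $H$ and $m_n\ge M$, then
\[
\int_H|\varphi(P_{m_n}v)-\varphi(v)|\,d\mu^{N_n}(v)\le C_\varphi\int_H\min\{1,\|v-P_Mv\|_H\}\,d\mu^{N_n}(v).
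\]
Letting $n\to\infty$ and then $M\to\infty$ shows that $\Pi_{t_0}\rho_{m_n,N_n}=P_{m_n}\mu^{N_n}\wto\mu_0$. We conclude by \eqref{eq:initial}.
\end{proof}

\end{document}
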